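\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ga}{\alpha}
\newcommand{\gd}{\delta}
\newcommand{\gk}{\kappa}
\newcommand{\gl}{\lambda}
\newcommand{\gD}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
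\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The Segal-Bargmann space of a root system]{The Segal-Bargmann space of a root system as a weighted Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{33C67, 43A85, 32A36}
\keywords{Heat equation, Heckman-Opdam theory, Harish-Chandra series, weighted Bergman spaces}

\begin{abstract}
For an arbitrary root system with non-negative multiplicities, we show that the image of the invariant $L^2$-functions under the Heckman-Opdam heat operator is a weighted Bergman space. It consists of the holomorphic functions on the tube over a Weyl chamber which have a prescribed local form along the walls and are square integrable for an explicit weight. The Bergman norm is equivalent to the $L^2$-norm of the initial value. This extends the radial theorem of Hall and Mitchell from the complex type to all Riemannian symmetric spaces of noncompact type, and it removes the pseudo-differential operator from the description given by \'Olafsson and Schlichtkrull. The equivalence cannot in general be made an equality: for the real hyperbolic spaces of odd dimension at least $5$, no positive measure makes the transform isometric.
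\end{abstract}
\maketitle

\section*{Introduction}
\noindent
A solution of the heat equation on $\R^r$ with initial value $f\in L^2(\R^r)$ is, at each time $t>0$, the restriction of an entire function $F$. By the theorem of Bargmann and Segal \cite{B61,S78},
\begin{equation}\label{e-flat}
\|f\|^2=(2\pi t)^{-r/2}\int_{\C^r}|F(X+iY)|^2e^{-|Y|^2/2t}\,dX\,dY,
\end{equation}
and every entire function for which the integral is finite arises in this way. Thus one can decide from the size of $F$ whether it lies in the image of the heat operator. Hall \cite{H94} and Stenzel \cite{S99} found results of the same kind for compact groups and compact symmetric spaces.

On a symmetric space $G/K$ of noncompact type the continuation of $F$ meets singularities. For $G$ complex and $f$ invariant under $K$, Hall and Mitchell \cite{HM05} observed that these are cancelled by the square root of the radial density $\gd$, so that (\ref{e-flat}) holds for $e^{t|\rho|^2}\gd^{1/2}F$. They asked for an extension of their results to the remaining spaces, where the singularities are worse. \'Olafsson and Schlichtkrull \cite{OS07} treated all of these, and more generally the Heckman-Opdam Laplacian $L(m)$ of a root system $\gD\subset\fa^*$ with multiplicities $m_\ga\ge0$. Their main theorem says that (\ref{e-flat}) holds for $e^{t|\rho|^2}\Lambda F$. Here $\Lambda$ is composed of the hypergeometric Fourier transform, division by the $c$-function and the inverse Euclidean Fourier transform. In general $\Lambda$ is not local, and the theorem is a condition on the Fourier transform of $F$ rather than on the values of its continuation.

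The descriptions of the image of all of $L^2(G/K)$ in \cite{KOS05,OS08} also rest on operators of this nature. Formulas without them were obtained for complex $G$ in \cite{HM08} and for odd-dimensional hyperbolic spaces in \cite{HM15}, by analytic continuation in the radius of a tube. In the latter case the characterization of the image still involves a spectral truncation. We refer to \cite{RR11} for the compact Heckman-Opdam setting, and to \cite{PR24} for a description by a reproducing kernel in rank one.

In this article we describe the image by the values of $F$, for all $\gD$ and all $m\ge0$. The function $F=H_tf=e^{tL(m)}f$ continues to the tube $T=\fa^++i\fa$ over the Weyl chamber. At the boundary of $T$ it branches along the hyperplanes $\ga(Z)=i\pi n$, $n\neq0$, in the same way as the hypergeometric functions do. We call a function with this local behavior \textit{admissible}. Our main result, Theorem \ref{t-main}, states that the image of $H_t$ is exactly the space of admissible functions for which the right hand side of
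\begin{equation}\label{e-intro}
\|f\|^2\asymp\int_T|F(Z)|^2\,|\eta(Z)|^2\,|\gd(Z)|\,e^{-|Y|^2/2t}\,dX\,dY
\end{equation}
is finite, and that the two sides are comparable. For a reduced root system
$$\eta=\prod_{\ga>0}(1-e^{-2\ga})^{(m_\ga/2-1)_+}.$$
In particular the weight is that of Hall and Mitchell whenever all $m_\ga\le2$. In (\ref{e-intro}) one may also replace $T$ by any translate $X_0+T$ with $X_0\in\fa^+$, which stays away from the singularities.

One would like to turn (\ref{e-intro}) into an equality by a better choice of measure. Theorem \ref{t-no} shows that this is impossible in general: no positive measure does so in rank one with $m_\ga=4,6,8,\dots$. We have not determined all $m$ for which such a measure exists.

Section 1 contains an estimate for the Harish-Chandra series which is uniform on all of $T$ and in the spectral parameter. In Section 2 we introduce the admissible functions, and show that certain sums of imaginary translations act on them as Fourier multipliers. This is what gives surjectivity. In Section 3 we prove the two inequalities in (\ref{e-intro}) and the main theorem, and then turn to the examples.

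\section{The Harish-Chandra Series on the Tube}
\noindent
Here we fix the notation, estimate the Harish-Chandra series, and recall the Plancherel theorem. Background can be found in \cite{HS94,Op95}. Roots and multiplicities are normalized as in \cite{OS07}.

\subsection{Notation}
Let $\fa$ be a Euclidean space of dimension $r$, with Laplacian $L_\fa$. Let $\gD\subset\fa^*$ be a root system, which need not be reduced and need not span $\fa^*$. Fix a positive system $\gD^+$ with open chamber $\fa^+$. We write $H_\ga$ for the coroot of $\ga$, $r_\ga$ for the reflection, and $W$ for the Weyl group. Let $m\ge0$ be a $W$-invariant function on $\gD$, and put $2\rho=\sum_{\ga\in\gD^+}m_\ga\ga$ and
$$L(m)=L_\fa+\sum_{\ga\in\gD^+}\tfrac12m_\ga|\ga|^2\coth\ga\ \partial(H_\ga).$$

The roots with $m_\ga>0$ form a root system with the same Laplacian and a possibly smaller Weyl group. Its heat operator is injective and commutes with $W$, so the image for $\gD$ is the $W$-invariant part of the image for the subsystem. \textit{We therefore discard the roots of multiplicity zero, and assume that $m_\ga>0$ for all $\ga\in\gD$.}

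Let $\Sigma=\{\ga\in\gD\mid2\ga\notin\gD\}$, and let $\Pi$ be the set of simple roots of $\Sigma^+=\Sigma\cap\gD^+$. For $\ga\in\Sigma$ put
$$k_{\ga,0}=\tfrac12(m_\ga+m_{\ga/2}),\qquad k_{\ga,1}=\tfrac12m_\ga,$$
where $m_{\ga/2}=0$ if $\ga/2\notin\gD$. The second index is read modulo $2$. On $T=\fa^++i\fa$, whose points we write as $Z=X+iY$, we define with principal branches
\begin{align*}
\gd^{1/2}&=e^{\rho}\prod_{\ga\in\Sigma^+}(1-e^{-\ga})^{k_{\ga,0}}(1+e^{-\ga})^{k_{\ga,1}},\\
\eta&=\prod_{\ga\in\Sigma^+}(1-e^{-\ga})^{(k_{\ga,0}-1)_+}(1+e^{-\ga})^{(k_{\ga,1}-1)_+}.
\end{align*}
On $\fa^+$ we have $\gd=\prod_{\ga\in\gD^+}|2\sinh\ga|^{m_\ga}$. This product is the density of a $W$-invariant measure $\mu$ on $\fa$, and $\|\cdot\|$ denotes the norm of $L^2(\fa,\mu)$.

Let $\fz=\bigcap_\ga\ker\ga$, and let $\cP\subset\fa$ be the lattice generated by the vectors $\pi H_\ga$ and a basis of $\fz$. If $Y\in\cP$ and $\ga\in\Sigma$, then
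\begin{equation}\label{e-parity}
\ga(Y)=\pi n\ \text{ with }n\in\Z,\quad\text{and $n$ is even unless }k_{\ga,0}=k_{\ga,1}.
\end{equation}
Let $Q_+=\sum_{\ga\in\gD^+}\N_0\,2\ga$. The functions $\eta$ and $e^{-\gk}$, $\gk\in Q_+$, are $i\cP$-periodic.

By \cite{HS94}, Part I, Theorem 2.1.1, we have $\gd^{1/2}(L(m)+(\rho,\rho))\gd^{-1/2}=L_\fa-V$, where
\begin{equation}\label{e-V}
V=\sum_{\ga\in\Sigma^+}\frac{|\ga|^2}4\left(\frac{k_{\ga,0}(k_{\ga,0}-1)}{\sinh^2(\ga/2)}-\frac{k_{\ga,1}(k_{\ga,1}-1)}{\cosh^2(\ga/2)}\right)=\sum_{\gamma\in Q_+\setminus\{0\}}v_\gamma e^{-\gamma}.
\end{equation}
Following Gangolli \cite{G71}, we write the \textit{Harish-Chandra series} as
$$\Phi_\gl(Z)=\gd^{-1/2}(Z)\,e^{\gl(Z)}a(Z,\gl),\qquad a(Z,\gl)=\sum_{\gk\in Q_+}a_\gk(\gl)e^{-\gk(Z)}.$$
Here $a_0=1$, and the equation $(L_\fa-V)(e^\gl a)=(\gl,\gl)e^\gl a$ amounts to
\begin{equation}\label{e-rec}
(\gk,\gk-2\gl)\,a_\gk(\gl)=\sum_{\gamma}v_\gamma\,a_{\gk-\gamma}(\gl).
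\end{equation}

\subsection{A uniform estimate}
We shall use the first order system of Cherednik and Matsuo \cite{C91,M92}. The device of differentiating the norm of a solution along a ray goes back to de Jeu \cite{dJ93} and Opdam \cite{Op95}; see \cite{L26} for recent bounds in the rational case. We combine it with interpolation in the multiplicities.

\begin{theorem}\label{t-est}
There are $\ep_0,C,M>0$ such that the following holds for $|\Re\gl|\le\ep_0$.
\begin{enumerate}
\item $|a_\gk(\gl)|\le C\beta_\gk$, where $\sum\beta_\gk e^{-\gk}=\prod_{\ga\in\gD^+}(1-e^{-2\ga})^{-M}$.
\item $|\eta(Z)a(Z,\gl)|\le C$ for all $Z\in T$.
\end{enumerate}
In particular, $a$ is holomorphic for $Z\in T$ and $|\Re\gl|<\ep_0$, and each $\gl$-derivative of $\eta(Z)a(Z,i\gl)$ is bounded on $T\times\fa^*$.
\end{theorem}

\begin{proof}
We allow complex multiplicities in this proof. As coordinates $k=(k_1,\dots,k_l)$ on the space of multiplicity functions we use the numbers $k_{\ga,j}$. The orbit of $\ga\in\Sigma$ contributes two coordinates if $\ga/2\in\gD$, and one otherwise. Fix $H_0\in\fa^+$. Choose $\ep_0$ so that for $|\Re\gl|\le\ep_0$, $w\in W$ and $0\ne\gk\in Q_+$,
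$$\Re(\gk,\gk-2\gl)\ge\tfrac12|\gk|^2,\qquad\Re(\gk+w\gl-\gl)(H_0)\ge\tfrac12\gk(H_0).$$

The Cherednik operators
$$\cT_H=\partial(H)+\sum_{\ga\in\gD^+}\frac{m_\ga\ga(H)}{1-e^{-2\ga}}(1-r_\ga)-\rho(H),\qquad H\in\fa,$$
commute. The sum of their squares over an orthonormal basis commutes with $W$, and acts as $L(m)+(\rho,\rho)$ on invariant functions; see \cite{Op95}, Section 2. For $G$ holomorphic on $WT$, define $b:T\to\C^W$ by $G(w^{-1}Z)=(\gd^{-1/2}e^\gl b_w)(Z)$. The equations $\cT_HG=\gl(H)G$ become the integrable system
\begin{equation}\label{e-KZ}
\partial(H)b=\Big(E_H+N_H+\sum_{\ga\in\gD^+}\frac{m_\ga\ga(H)}{e^{2\ga}-1}R_\ga\Big)b,
\end{equation}
where $(R_\ga b)_w=b_{r_\ga w}$ and
$$(E_Hb)_w=(w\gl-\gl)(H)\,b_w,\qquad(N_Hb)_w=\sum_{\ga\in\gD^+\cap w\gD^+}m_\ga\ga(H)\,b_{r_\ga w}.$$
The matrices $R_\ga$ are self-adjoint of norm $1$, and $N_H$ is strictly triangular when $W$ is ordered by length. Both $E_H$ and $N_H$ annihilate the basis vector $b^0$ belonging to the identity of $W$.

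For $b=\sum_{\gk\in Q_+}b^\gk e^{-\gk}$ the equation with $H=H_0$ reads
$$-(\gk(H_0)+E_{H_0}+N_{H_0})\,b^\gk=\sum_{\ga\in\gD^+}\sum_{n\ge1}m_\ga\ga(H_0)R_\ga b^{\gk-2n\ga}.$$
For $\gk\ne0$ the triangular matrix on the left has an inverse of norm at most $C(1+|k|)^{|W|}/\gk(H_0)$. On the other hand $\gk(H_0)\beta_\gk=2M\sum_\ga\sum_{n\ge1}\ga(H_0)\beta_{\gk-2n\ga}$. By induction $|b^\gk|\le\beta_\gk$, if $M=M(k)=C'(1+|k|)^{|W|+1}$ with $C'$ large. Hence the series converges on $T$, and $|b|\le e^{CM(k)}$ on $H_0+T$.

For any other $H$, the difference of the two sides of (\ref{e-KZ}) is a series without constant term. By integrability it solves the equation for $H_0$, so it vanishes. Therefore $\gd^{-1/2}e^\gl\sum_wb_w$ is an eigenfunction of $L(m)+(\rho,\rho)$ with eigenvalue $(\gl,\gl)$, and $a=\sum_wb_w$. This proves (1).

Fix $Z\in T$, and put $\ell_{\ga,j}(s)=\log(1-(-1)^je^{-\ga(Z+sH_0)})$. Along the ray $Z+sH_0$ the sum in (\ref{e-KZ}) equals $\sum_{\ga\in\Sigma^+}\sum_{j=0,1}k_{\ga,j}\ell_{\ga,j}'R_\ga$. The self-adjoint part of $E_{H_0}$ is bounded, and so
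$$\Big|\frac d{ds}\log|b|\Big|\le C(1+|k|)+\sum_{\ga,j}\big(|\Re k_{\ga,j}|\,|\Re\ell'_{\ga,j}|+|\Im k_{\ga,j}|\,|\Im\ell'_{\ga,j}|\big).$$
Let $\ell=\ell_{\ga,j}$. Since $e^{\ell(s)}$ moves along a line segment, $\int_0^1|\Im\ell'|\le\pi$. Moreover $\ell'=\ga(H_0)\zeta/(1-\zeta)$ with $|\zeta|<1$, whence $\Re\ell'\ge-\ga(H_0)/2$. This gives $\int_0^1|\Re\ell'|\le C-\Re\ell(0)$. Integrating from $s=1$ to $s=0$ we obtain
\begin{equation}\label{e-crude}
|a(Z,\gl)|\le e^{CM(k)}\prod_{\ga,j}|1-(-1)^je^{-\ga(Z)}|^{-|\Re k_{\ga,j}|}.
\end{equation}

By (\ref{e-V}) and (\ref{e-rec}), $a$ is entire in $k$, and it does not change when one coordinate $k_i$ is replaced by $1-k_i$. Return to the given multiplicities, and let $I$ be the set of indices with $k_i<1$. Keep $Z$, $\gl$, $\eta$ and the other coordinates fixed, and consider
$$\eta(Z)\,a(Z,\gl)\prod_{i\in I}\exp(-\cos k_i)$$
on the product of the strips $0\le\Re k_i\le1$, $i\in I$. There $\Re\cos k_i\ge\cos(1)\cosh(\Im k_i)$, so the function is bounded by (\ref{e-crude}). Suppose that $\Re k_i\in\{0,1\}$ for all $i\in I$. Replace $k_i$ by $1-k_i$ for every index, in $I$ or not, with $\Re k_i\ge1$. The product in (\ref{e-crude}) then becomes $|\eta(Z)|^{-1}$, and we get a bound independent of $Z$ and $\gl$. The three lines theorem, applied in one variable at a time, proves (2). The last statement follows from Cauchy's estimates.
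\end{proof}

\subsection{Wave packets}
Put $\gl_\ga=\gl(H_\ga)/2$ and
$$c(\gl)=c_0\prod_{\ga\in\gD^+}\frac{\Gamma(\gl_\ga+m_{\ga/2}/4)}{\Gamma(\gl_\ga+m_{\ga/2}/4+m_\ga/2)},\qquad c(\rho)=1.$$
We use the Euclidean measure on $\fa$, and $(2\pi)^{-r}$ times the Euclidean measure on $\fa^*$. The measure $d\nu=|c(i\gl)|^{-2}d\gl$ is $W$-invariant. The next result is taken from \cite{HS94} and \cite{Op95}, Theorem 9.13, in the normalization of \cite{OS07}, Section 1. The factor $\fz$ only contributes a Euclidean Fourier transform.

\begin{theorem}[Heckman, Opdam]\label{t-HO}
For regular $\gl\in\fa^*$ the function $\varphi_{i\gl}=\sum_wc(iw\gl)\Phi_{iw\gl}$ extends from $\fa^+$ to a $W$-invariant real analytic function on $\fa$. Let $\hat f(\gl)=\int f\varphi_{-i\gl}\,d\mu$. Then $f\mapsto\hat f/|W|$ extends to a unitary map of $L^2(\fa,\mu)^W$ onto $L^2(\fa^*,\nu)^W$, and $f=|W|^{-2}\int\hat f(\gl)\varphi_{i\gl}\,d\nu(\gl)$ in the $L^2$-sense.
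\end{theorem}

For $f\in L^2(\fa,\mu)^W$ put $g_f(\gl)=\hat f(\gl)/(|W|c(-i\gl))$. This is the Euclidean Fourier transform of the function $\Lambda f$ of \cite{OS07}. We have
\begin{equation}\label{e-sym}
\|g_f\|_{L^2(d\gl)}=\|f\|,\qquad g_f(w\gl)=s_w(\gl)g_f(\gl),
\end{equation}
where $s_w(\gl)=c(-i\gl)/c(-iw\gl)$. The function $s_w$ is smooth of modulus $1$, and by Stirling's formula all its derivatives are bounded.

Let $\cG$ be the space of $F\in L^2(\fa,\mu)^W$ with $e^{R|\gl|}\hat F\in L^2(\nu)$ for all $R$. By Theorems \ref{t-est} and \ref{t-HO}, each $F\in\cG$ continues holomorphically from $\fa^+$ to $T$, and
\begin{equation}\label{e-wave}
(\gd^{1/2}F)(Z)=\int_{\fa^*}a(Z,i\gl)\,e^{i\gl(Z)}g_F(\gl)\,d\gl.
\end{equation}

\section{Admissible Functions}
\noindent
We now determine the behavior of (\ref{e-wave}) at the boundary of $T$. Then we prove a converse: a function which behaves in this way, and is square integrable on strips, belongs to $\cG$.

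\subsection{The conditions at the walls}
For $\ga\in\Pi$, the \textit{$\ga$-wall} is the set of $X+iY$ with $\ga(X)=0$ and $\beta(X)>0$ for all other $\beta\in\Pi$. Near a point $Z_0$ of this wall we use as coordinates $z=\ga(Z-Z_0)$ and the orthogonal projection $Z'$ of $Z$ on $\ker\ga\subset\fa_\C$. Locally $T$ is given by $\Re z>0$.

Let $k>0$. We say that $u\in\cO(T)$ has \textit{type $k$} at $Z_0$ if, near $Z_0$,
\begin{equation}\label{e-type}
u=\begin{cases}z^kA+z^{1-k}B&\text{if $2k$ is not an odd integer,}\\
z^k(\log z)A+z^{1-k}B&\text{if $2k$ is an odd integer,}\end{cases}
\end{equation}
where $A$ and $B$ are holomorphic in a full neighborhood of $Z_0$ and even in $z$. We say that $u$ is \textit{regular of type $k$} if $z^{-k}u$ is holomorphic near $Z_0$ and even in $z$. This is a special case of (\ref{e-type}).

\begin{definition}\label{d-adm}
For $k_0,k_1>0$, let $\cC_\ga(k_0,k_1)$ be the space of $u\in\cO(T)$ which, at each point $Z_0$ of the $\ga$-wall,
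\begin{enumerate}
\item extend holomorphically, if $\ga(Z_0)\notin i\pi\Z$;
\item have type $k_{n\bmod2}$, if $\ga(Z_0)=i\pi n$;
\item are regular of type $k_0$, if $\ga(Z_0)=0$.
\end{enumerate}
A function $F\in\cO(T)$ is \textit{admissible} if $\gd^{1/2}F\in\cC_\ga(k_{\ga,0},k_{\ga,1})$ for all $\ga\in\Pi$.
\end{definition}

If $\ga(Z_0)=i\pi n$ and $k=k_{\ga,n}$, then $z\mapsto-z$ is the map $Z\mapsto r_\ga Z+i\pi nH_\ga$. It preserves $V$ and the nonvanishing holomorphic function $z^{-k}\gd^{1/2}$. Thus (3) says that $F$ is holomorphic and $r_\ga$-invariant near $Z_0$, and for generic $k$ condition (2) says that $F$ has the form $A+z^{1-2k}B$.

For $u$ as in (\ref{e-type}), let $u^\flat(z,Z')=u(e^{-i\pi}z,Z')$ be obtained by continuation along a half circle, and put $q=e^{i\pi k}$. Then
\begin{equation}\label{e-hecke}
qu+u^\flat=d_k\,z^kA,
\end{equation}
where $d_k=q+q^{-1}$ in the first case and $d_k=-i\pi/q$ in the second. In both cases $d_k\ne0$, so $A$ and $B$ are determined by $u$.

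\begin{lemma}\label{l-adm}
Every $F\in\cG$ is admissible.
\end{lemma}

\begin{proof}
Consider first $u=e^{i\gl}a(\cdot,i\gl)$ with $\gl\in\fa^*$. If $\ga(Z_0)\notin i\pi\Z$, the system (\ref{e-KZ}) is nonsingular near $Z_0$. Then $u$ extends to a fixed neighborhood, where it is $O(e^{C|\gl|})$ by Gronwall's inequality. This gives (1) for the integral (\ref{e-wave}).

Let $\ga(Z_0)=i\pi n$ and $k=k_{\ga,n}$. Now (\ref{e-KZ}) has a logarithmic pole along $z=0$, so $u$ is a finite sum of terms $z^s(\log z)^jh$ with $h$ holomorphic near $Z_0$. By (\ref{e-V}),
$$\big(\partial_z^2-k(k-1)z^{-2}\big)u=\mathcal Mu,$$
where $\mathcal M$ is a differential operator in $Z'$ whose coefficients are holomorphic and even in $z$. Expand $u$ in powers of $z$ and $\log z$, and group the exponents of $z$ modulo $2\Z$. Each group solves the equation, and so do its formal derivatives with respect to $\log z$. In a nonzero solution of this kind, the part of lowest order in $z$ is annihilated by the operator on the left. It is therefore a multiple of $z^k$ or of $z^{1-k}$, or for $k=\frac12$ a combination of $z^k$ and $z^k\log z$.

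If $2k$ is not odd, then $k$ and $1-k$ lie in different groups. The first $\log z$-derivative of a group would have to start at a higher exponent, so it vanishes. If $2k$ is odd there is a single group. Its first derivative can only start with $z^k$, and its second derivative vanishes. This proves (\ref{e-type}) for $u$.

By Gronwall's inequality and (\ref{e-hecke}), the functions $A$ and $B$ are $O(e^{C|\gl|})$ on a fixed small circle $|z|=\varrho$, locally uniformly in $Z'$. By the maximum principle the same holds inside the circle. We may thus integrate, and (2) follows for $F$. Finally, $\gd^{1/2}\varphi_{i\gl}$ is regular at the real points of the wall. By the identity theorem for $A$ and $B$, it is regular on the whole connected part of the wall where $\ga=0$. Integration gives (3).
\end{proof}

Let $u\in\cC_\ga(k_0,k_1)$ and $q_j=e^{i\pi k_j}$. By (3), (1) and analytic continuation,
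\begin{equation}\label{e-gap}
u(Z)=q_0\,u(r_\ga Z)\quad\text{near the points of the $\ga$-wall with }\ga(Z)\in i(0,\pi).
\end{equation}

\begin{lemma}\label{l-ext}
An admissible function extends to a $W$-invariant holomorphic function on
$\cD=\{Z\in\fa_\C\mid\ga(Z)\notin i[\pi,\infty)\text{ for all }\ga\in\gD\}$.
\end{lemma}

\begin{proof}
Extend $F$ to $WT$ by invariance. As in (\ref{e-gap}), the pieces fit together across the parts of the walls where $|\ga(Z)|<\pi$. It remains to remove the sets $\mathfrak b+i\fa$, where $\mathfrak b\subset\fa$ is an intersection of root hyperplanes of codimension two. Each of them has the form $\Re z_1=\Re z_2=0$ in suitable coordinates, and is removable by Hartogs' continuity principle away from the others. Their intersections have $(2r-2)$-dimensional measure zero, and such closed sets are removable \cite{Sh68}.
\end{proof}

For $u\in\cO(T)$ and $X\in\fa^+$, let $n_R(u;X)$ be the $L^2$-norm of $\eta u$ on $\{Z\in T\mid|\Re Z-X|<1,\ |\Im Z|<R\}$. Put $d(X)=\prod_{\ga\in\Pi}\min(1,\ga(X))$.

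\begin{lemma}\label{l-point}
There is a constant $C$ such that for $F$ admissible, $u=\gd^{1/2}F$ and $X+iY\in T$,
\begin{equation}\label{e-point}
|(\eta u)(X+iY)|\le C\,\frac{n_{|Y|+1}(u;X)}{d(X)},\qquad e^{\rho(X)}|F(X)|\le C\,n_1(u;X).
\end{equation}
In particular
\begin{equation}\label{e-real}
\|F\|^2\le C\int_{T\cap\{|Y|<1\}}|\eta u|^2\,dX\,dY.
\end{equation}
\end{lemma}

\begin{proof}
The first estimate is the mean value inequality on a polydisc, with the simple roots among the coordinates. For the second, fix $H_0\in\fa^+$ of small norm. There is $c>0$ such that for each $X$ we can find $\varrho\in[1,2]$ for which the circle $X+\varrho e^{i\theta}H_0$ has distance at least $2c$ from all the complex hyperplanes $\ga=0$. The disc bounded by this circle lies in $\cD$. Hence $|F(X)|$ is at most a constant times the $L^2$-norm of $F$ on the $c$-neighborhood of the circle. We move almost every point of this neighborhood into $T$ by an element of $W$, which does not increase the distance of its real part from $X$. At the resulting points $|\eta\gd^{1/2}|\ge c'e^{\rho(X)}$, and the estimate follows. Since $\gd\le e^{2\rho}$ on $\fa^+$, integration in $X$ gives (\ref{e-real}).
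\end{proof}

\subsection{Imaginary translations}
For $Y\in\cP$ and $F\in\cO(T)$ define $S_YF$ by
$$(\gd^{1/2}S_YF)(Z)=\sum_{w\in W}(\gd^{1/2}F)(Z+iwY).$$
These sums are modelled on Bernstein's central elements in the affine Hecke algebra, which governs the monodromy of the hypergeometric system. Since $a$ is $i\cP$-periodic, (\ref{e-wave}) shows that for $F\in\cG$
\begin{equation}\label{e-mult}
\widehat{S_YF}=\psi_Y\hat F,\qquad\psi_Y(\gl)=\sum_{w\in W}e^{-\gl(wY)}.
\end{equation}
We want to prove this without knowing that $F\in\cG$, and we begin with a single wall.

Fix $\ga\in\Pi$, use $z=\ga(Z)$ and $Z'$ as coordinates, and let $\tau u(z,Z')=u(z+i\pi,Z')$. For a Laurent polynomial $P(\tau)=\sum p_n\tau^n$ put $P^*=\sum p_n\tau^{-n}$. When $Z'$ is a fixed real point of the wall, which we omit from the notation, we define for small $\ep>0$
$$J_\ep(P;u,v)=\sum_np_n\int_\ep^{\ep+i\pi n}u(z)\,v(z-i\pi n)\,dz.$$

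\begin{lemma}\label{l-one}
Let $u,v\in\cC_\ga(k_0,k_1)$.
\begin{enumerate}
\item If $n$ is even or $k_0=k_1$, then $(\tau^n+\tau^{-n})u\in\cC_\ga(k_0,k_1)$.
\item $J_\ep(\tau^2+\tau^{-2};u,v)\to0$ as $\ep\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=q_1\tau+q_0\tau^{-1}$. We claim that $K$ maps $\cC_\ga(k_0,k_1)$ into $\cC_\ga(k_1,k_0)$. Only the regularity at $z=0$ needs proof. There $\tau u$ has type $k_1$. For $z$ near $0$ on the positive imaginary axis, (\ref{e-gap}) gives
$$(\tau u)^\flat(z)=u(i\pi-z)=q_0\,u(z-i\pi).$$
Hence $Ku=q_1\tau u+(\tau u)^\flat$, which is regular by (\ref{e-hecke}). This proves the claim. Interchanging $k_0$ and $k_1$ turns $K$ into $K^*$, and
\begin{equation}\label{e-KK}
K^*K=q_0q_1(\tau^2+\tau^{-2})+q_0^2+q_1^2.
\end{equation}
So $\tau^2+\tau^{-2}$ preserves $\cC_\ga(k_0,k_1)$, and if $k_0=k_1$ then so does $\tau+\tau^{-1}$. Taking polynomials in these operators we get (1).

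Let $v'\in\cC_\ga(k_1,k_0)$. The product of a function of type $k$ and a regular function of type $k$ is bounded near the point in question. Therefore
$$\lim_{\ep\to0}J_\ep(K;u,v')=q_1\int_0^{i\pi}u(z)v'(z-i\pi)\,dz-q_0\int_0^{i\pi}u(-z)v'(i\pi-z)\,dz.$$
This is zero, because $q_0u(-z)=u(z)$ and $v'(i\pi-z)=q_1v'(z-i\pi)$ by (\ref{e-gap}). By splitting the path of integration one checks on monomials that
$$J_\ep(P_1P_2;u,v)=J_\ep(P_1;P_2u,v)+J_\ep(P_2;u,P_1^*v).$$
Thus $J_\ep(K^*K;u,v)=J_\ep(K^*;Ku,v)+J_\ep(K;u,Kv)\to0$. Since $J_\ep(1;u,v)=0$, (2) follows from (\ref{e-KK}).
\end{proof}

Let $\cE$ be the space of admissible $F$ such that $\eta\gd^{1/2}F$ is square integrable on $T\cap\{|Y|<R\}$ for every $R$. By (\ref{e-real}), $\cE\subset L^2(\fa,\mu)^W$. Let $\cP_0\subset\cP$ consist of the chosen basis vectors of $\fz$, their negatives, and the vectors $\pi H_\theta$ where $\theta\in\Sigma$ has maximal length in its irreducible component. The coroots $H_\theta$ are the quasi-minuscule coweights familiar from Macdonald's difference operators \cite{Mac00}. They satisfy $|\ga(H_\theta)|\le1$ for all $\ga\in\Sigma\setminus\{\pm\theta\}$.

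\begin{lemma}\label{l-symm}
Each $S_Y$, $Y\in\cP$, maps $\cE$ into itself. If $Y_0\in\cP_0$ and $F,G\in\cE$, then
$$\int_\fa(S_{Y_0}F)\,G\,d\mu=\int_\fa F\,(S_{-Y_0}G)\,d\mu.$$
\end{lemma}

\begin{proof}
Put $u=\gd^{1/2}F$ and $v=\gd^{1/2}G$. Let $\ga\in\Pi$ and $\ga(wY)=\pi n$. Then $u(Z+iwY)+u(Z+ir_\ga wY)$ is a translate of $(\tau^n+\tau^{-n})u$ by an imaginary vector in $\ker\ga$. By (\ref{e-parity}) and Lemma \ref{l-one}(1), $S_YF$ is admissible. It lies in $\cE$ because $\eta$ is periodic.

For $Y\in WY_0$ and $X\in\fa^+$ set
\begin{align*}
I_Y(X)&=u(X+iY)v(X)-u(X)v(X-iY),\\
\Theta_Y(X)&=\int_0^1u(X+isY)\,v(X+i(s-1)Y)\,ds.
\end{align*}
Then $I_Y=i\,\partial(Y)\Theta_Y$. As the multiplicities are positive, $e^{-\rho}\gd^{1/2}/\eta\le Cd^{\,b}$ on $\fa^+$ for some $b>0$. Hence (\ref{e-point}) gives
$$|I_Y(X)|\le C\,n_R(u;X)\,n_R(v;X)\,d(X)^{b-1},\qquad R=|Y_0|+1.$$
The suprema of $n_R(u;\cdot)$ and of $n_R(v;\cdot)$ over the cubes of a unit grid are square summable. It follows that $I_Y\in L^1(\fa^+)$.

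For $X\in w^{-1}\fa^+$ put $I(X)=I_{wY_0}(wX)$ and $\Theta(X)=\Theta_{wY_0}(wX)$. We have to show that $\int_\fa I\,dX=0$. By Fubini's theorem it suffices to prove that $I$ has integral zero on almost every line parallel to $Y_0$. We may assume that $I$ is integrable on the line, that the line lies in no root hyperplane, and that it meets no two of them in the same point. Along the line $I=i\,\partial(Y_0)\Theta$, except at finitely many crossings, and $\Theta\to0$ at both ends by (\ref{e-point}). It remains to see that
$$\Theta(X_*+\ep Y_0)-\Theta(X_*-\ep Y_0)\to0\qquad(\ep\searrow0)$$
at each crossing $X_*$.

Suppose that the line enters $w^{-1}\fa^+$ at $X_*$. Then $X_1=wX_*$ lies on the $\ga$-wall for some $\ga\in\Pi$, and $Y=wY_0$ satisfies $\ga(Y)>0$. The difference above is
\begin{equation}\label{e-jump}
\Theta_Y(X_1+\ep Y)-\Theta_{r_\ga Y}(X_1-\ep r_\ga Y).
\end{equation}
There are two cases. If $Y=\pi H_\ga$, then (\ref{e-jump}) equals $(2\pi i)^{-1}J_{2\pi\ep}(\tau^2+\tau^{-2};u,v)$ with $Z'=X_1$, and Lemma \ref{l-one}(2) applies. Otherwise $\ga(Y)=\pi$, and $k_{\ga,0}=k_{\ga,1}$ by (\ref{e-parity}). The integrands in (\ref{e-jump}) then remain bounded, since at $s=0$ and at $s=1$ one of the two factors is regular. Their limits agree, because by (\ref{e-gap})
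\begin{align*}
u(X_1+isY)&=q_0\,u(X_1+isr_\ga Y),\\
v(X_1+i(s-1)Y)&=q_0^{-1}v(X_1+i(s-1)r_\ga Y)
\end{align*}
for $0<s<1$. Dominated convergence finishes the proof.
\end{proof}

\begin{theorem}\label{t-EG}
We have $\cE\subset\cG$. In particular (\ref{e-mult}) holds for all $F\in\cE$ and $Y\in\cP$.
\end{theorem}

\begin{proof}
Let $\hat G\in C_c^\infty(\fa^*)^W$, so that $g_G\in C_c^\infty(\fa^*)$. Integration by parts in (\ref{e-wave}), with Theorem \ref{t-est}, shows that $\eta\gd^{1/2}G$ decreases rapidly in $X$ for bounded $Y$. Hence $G\in\cE$ by Lemma \ref{l-adm}. Let $F\in\cE$ and $Y\in\cP_0$. We apply Lemma \ref{l-symm}, the Plancherel theorem, and (\ref{e-mult}) for $G$. Since $\psi_{-Y}(-\gl)=\psi_Y(\gl)$, the result is
$$\int\widehat{S_YF}(\gl)\,\hat G(-\gl)\,d\nu=\int\psi_Y(\gl)\hat F(\gl)\,\hat G(-\gl)\,d\nu.$$
As $\hat G$ is arbitrary, $\widehat{S_YF}=\psi_Y\hat F$. We can iterate this, because $S_Y$ preserves $\cE$. With $\psi=\sum_{Y\in\cP_0}\psi_Y$ we find that $\psi^n\hat F\in L^2(\nu)$ for all $n$. The set $\cP_0$ is symmetric and spans $\fa$, so $\psi(\gl)\ge e^{c|\gl|}$ for some $c>0$. Thus $F\in\cG$.
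\end{proof}

\section{The Image of the Heat Operator}
\noindent
Let $f\in L^2(\fa,\mu)^W$ and $t>0$. As in \cite{OS07}, the solution $H_tf$ at time $t$ of the heat equation for $L(m)$ with initial value $f$ is given by $\widehat{H_tf}=e^{-t(|\gl|^2+|\rho|^2)}\hat f$. It belongs to $\cG$, and we regard it as a function on $T$. For $F\in\cO(T)$ define
\begin{equation}\label{e-norm}
\|F\|_t^2=\frac{|W|\,e^{2t|\rho|^2}}{(2\pi t)^{r/2}}\int_T|F(Z)|^2\,|\eta(Z)|^2\,|\gd(Z)|\,e^{-|Y|^2/2t}\,dX\,dY.
\end{equation}
Let $\cB_t(m)$ be the space of admissible functions with $\|F\|_t<\infty$.

We shall compare $H_tf$ with the short-time Fourier transform of $g_f$. Write $\langle\cdot,\cdot\rangle$ for the bilinear pairing of distributions and test functions on $\fa^*$, and let $\phi_t(\gl)=e^{-t|\gl|^2}$. For $g\in L^2(\fa^*)$ and $p=(X,\xi)\in\fa\times\fa^*$ put $g_p(\gl)=e^{i\gl(X)}g(\gl+\xi)$ and
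$$g^*(p)=|\langle g_p,\phi_1\rangle|^2,\qquad g^{**}(p)=\int\frac{g^*(p+p')}{(1+|p'|)^{2r+1}}\,dp'.$$
By Moyal's identity (\cite{Gr01}, Theorem 3.2.1), the integrals of $g^*$ and $g^{**}$ are constant multiples of $\|g\|_2^2$, and $|\langle g,\phi\rangle|\le C\int(g^*\,\bar\phi^{\,*})^{1/2}dp$. If $\phi$ is a Schwartz function, then $\bar\phi^{\,*}$ decreases rapidly. Also $(g_p)_{p'}$ and $g_{p+p'}$ differ by a constant of modulus one. By the Cauchy-Schwarz inequality there is therefore a continuous seminorm $|\cdot|_{\mathcal S}$ on the Schwartz space such that
\begin{equation}\label{e-stft}
|\langle g_p,\phi\rangle|^2\le|\phi|_{\mathcal S}^2\;g^{**}(p).
\end{equation}
Let $g=g_f$ and $Z=X+iY\in T$, and put $\xi=-Y/2t$, where $\fa$ and $\fa^*$ are identified. Completing the square in (\ref{e-wave}) gives
\begin{equation}\label{e-square}
e^{t|\rho|^2-|Y|^2/4t}\,|(\gd^{1/2}H_tf)(Z)|=\big|\big\langle g_{(X,\xi)},\,a(Z,i(\cdot+\xi))\,\phi_t\big\rangle\big|.
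\end{equation}

\begin{lemma}\label{l-upper}
We have $\|H_tf\|_t\le C\|f\|$, with $C$ locally bounded in $t>0$.
\end{lemma}

\begin{proof}
By Theorem \ref{t-est} the functions $\eta(Z)a(Z,i(\cdot+\xi))\phi_t$ form a bounded set in the Schwartz space. By (\ref{e-square}) and (\ref{e-stft}), the integrand in (\ref{e-norm}) is at most $Cg^{**}(X,-Y/2t)$.
\end{proof}

For the opposite inequality we may stay far from the walls. When $V=0$ this is an instance of the theorem on dominating sets for the Fock space \cite{JPR87}. The proof below combines a choice of good points, as in \cite{K01}, with Beurling's method of weak limits of translates.

\begin{theorem}\label{t-lower}
Let $X_0\in\fa^+$ and let $J\subset(0,\infty)$ be compact. There is a constant $C$ such that for all $t\in J$ and $f\in L^2(\fa,\mu)^W$,
$$\|f\|^2\le C\int_{X_0+T}|H_tf(Z)|^2\,|\gd(Z)|\,e^{-|Y|^2/2t}\,dX\,dY.$$
Since $|\eta|$ is bounded below on $X_0+T$, it follows that $\|f\|\le C'\|H_tf\|_t$.
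\end{theorem}

\begin{proof}
\textit{Step 1: localization near the chamber.} Let $g=g_f$. By (\ref{e-sym}) and (\ref{e-stft}),
$$g^*(wX,w\xi)=|\langle g_{(X,\xi)},s_w(\cdot+\xi)\phi_1\rangle|^2\le Cg^{**}(X,\xi).$$
Hence
$$\int g^*(p)\,dp\le C\int g^*(p)\int_{\fa^+\times\fa^*}\frac{dp'}{(1+|p-p'|)^{2r+1}}\,dp.$$
The inner integral is bounded, and it is small when $p$ is far from $\fa^+\times\fa^*$. The contribution of such $p$ can be absorbed on the left. So there are $X_1\in\fa^+$ and $c>0$, independent of $f$, such that
\begin{equation}\label{e-mass}
\int_Pg^*(p)\,dp\ge c\,\|f\|^2,\qquad P=(\fa^+-X_1)\times\fa^*.
\end{equation}

\textit{Step 2: good points.} Suppose that the theorem is false. Then the integral tends to $0$ along sequences $f_n$, $t_n$ with $\|f_n\|=1$ and $t_n\to t\in J$. Put $g_n=g_{f_n}$, and let $U_n(X,\xi)$ be the square of the corresponding expression (\ref{e-square}). Fix a nonempty bounded open set $O\subset(X_0+X_1+\fa^+)\times\fa^*$, and put
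$$B_n(p)=\int_OU_n(p+p')\,dp',\qquad p\in P.$$
Then $\int_PB_n\le\ep_n$ for positive numbers $\ep_n\to0$. The integrals of $g_n^{**}+B_n/\ep_n$ over $P$ are bounded. By (\ref{e-mass}) there are points $p_n=(X^n,\xi_n)\in P$ with
\begin{equation}\label{e-good}
g_n^{**}(p_n)+B_n(p_n)/\ep_n<C\,g_n^*(p_n).
\end{equation}
Let $h_n=g_n^*(p_n)^{-1/2}(g_n)_{p_n}$. By (\ref{e-stft}), $|\langle h_n,\phi\rangle|\le C|\phi|_{\mathcal S}$. After passing to a subsequence, $h_n$ converges weakly to a tempered distribution $h$. We have $h\ne0$, since $|\langle h,\phi_1\rangle|=1$.

\textit{Step 3: the limit of the series.} Put $Z_n=X^n-2it_n\xi_n$ and
$$a^n(Z,\gl)=a(Z+Z_n,\gl+i\xi_n)=\sum_\gk a^n_\gk(\gl)e^{-\gk(Z)},\qquad Z\in X_1+T,\quad|\Re\gl|\le\ep_0.$$
Then $|e^{-\gk(Z_n)}|\le e^{\gk(X_1)}$ and $|a_\gk^n|\le C\beta_\gk e^{\gk(X_1)}$, and
$$(\gk,\gk-2\gl-2i\xi_n)\,a^n_\gk=\sum_\gamma v_\gamma e^{-\gamma(Z_n)}a^n_{\gk-\gamma}.$$
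Let $Q$ be the group generated by $Q_+$. By a diagonal argument we may assume that $e^{-\gamma(Z_n)}\to\chi(\gamma)$ for all $\gamma\in Q_+$, and that $(\gk,\xi_n)$ converges in $[-\infty,\infty]$ for all $\gk\in Q$. The $\gk$ with a finite limit form a subgroup $Q'$. On $Q'$ the limit equals $(\gk,\xi_\infty)$ for some $\xi_\infty\in\fa^*$.

By induction on $\gk$, the $a^n_\gk$ converge locally uniformly to functions $a^\infty_\gk$. These vanish for $\gk\notin Q'$, and they satisfy $a^\infty_0=1$ and
$$(\gk,\gk-2\gl-2i\xi_\infty)\,a^\infty_\gk=\sum_{\gamma\in Q'}v_\gamma\chi(\gamma)\,a^\infty_{\gk-\gamma}.$$
Put $a^\infty=\sum a^\infty_\gk e^{-\gk}$ and $V^\infty=\sum_{\gamma\in Q'}v_\gamma\chi(\gamma)e^{-\gamma}$. For $\gl\in\fa^*$, the recursion says that
\begin{equation}\label{e-limit}
\big(L_\fa-V^\infty+|\gl+\xi_\infty|^2\big)\big(e^{i(\gl+\xi_\infty)}a^\infty(\cdot,i\gl)\big)=0\quad\text{on }X_1+T.
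\end{equation}
The convergence $a^n\to a^\infty$ is locally uniform, and it is bounded uniformly in $\gl$ for $Z$ in a compact set. By Cauchy's estimates, the functions $\gl\mapsto a^n(Z,i\gl)e^{i\gl(Z)}\phi_{t_n}(\gl)$ converge in the Schwartz space, locally uniformly in $Z$.

Define the distribution
$$h_Z=a^\infty(Z,i\gl)\,e^{i\gl(Z)}\phi_t(\gl)\,h,\qquad Z\in X_1+T.$$
Because of the Gaussian factor it can be paired with polynomials and exponentials. A change of variables in (\ref{e-square}) shows that for $p'=(X',\xi')\in O$
$$U_n(p_n+p')/g_n^*(p_n)\longrightarrow e^{-2t|\xi'|^2}\,|\langle h_{X'-2it\xi'},1\rangle|^2.$$
By (\ref{e-good}) and Fatou's lemma the limit vanishes on $O$. The function $Z\mapsto\langle h_Z,1\rangle$ is holomorphic, so it vanishes on $X_1+T$.

\textit{Step 4: uniqueness.} Multiply this function by $e^{i\xi_\infty(Z)}$, apply powers of $L_\fa-V^\infty$, and translate by $i\cP$. By (\ref{e-limit}) and the periodicity of $a^\infty$,
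$$\big\langle h_Z,|\gl+\xi_\infty|^{2j}e^{-\gl(Y)}\big\rangle=0,\qquad j\in\N_0,\quad Y\in\cP.$$
The function $\zeta\mapsto\langle h_Z,e^{-\zeta|\gl+\xi_\infty|^2-\gl(Y)}\rangle$ is holomorphic for $\Re\zeta>-t$, and all its derivatives at $0$ vanish. Hence it vanishes on $i\R$. Let $\omega\in C_c^\infty(\R)$. By Fourier inversion, the compactly supported distribution $\omega(|\gl+\xi_\infty|^2)h_Z$ annihilates all $e^{-\gl(Y)}$, $Y\in\cP$. If $Y_1,\dots,Y_r$ is a basis of $\cP$, then the $e^{-\gl(Y_j)}$ are global coordinates on $\fa^*$, and the polynomials in them are dense in $C^\infty(\fa^*)$. We conclude that $h_Z=0$.

If $Z$ is real and deep in the chamber, then $|a^\infty(Z,i\gl)-1|\le\frac12$ for all $\gl\in\fa^*$, by the bound on the coefficients. Hence $h=0$, which is a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}[The image as a Bergman space]\label{t-main}
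For every $t>0$ the Segal-Bargmann transform $H_t$ is a bijection of $L^2(\fa,\mu)^W$ onto $\cB_t(m)$, and
$$C^{-1}\|f\|\le\|H_tf\|_t\le C\|f\|.$$
The constant depends only on $(\fa,\gD,m)$ and $t$, and it is locally bounded in $t$. In particular, $\cB_t(m)$ is a Hilbert space.
\end{theorem}

\begin{proof}
By Lemmas \ref{l-adm} and \ref{l-upper} and Theorem \ref{t-lower}, only surjectivity remains. Let $F\in\cB_t(m)$. Then $F\in\cE$. We apply Theorem \ref{t-EG}, and then (\ref{e-real}) to $S_YF$. For $Y\in\cP$ this gives
$$\int e^{-2\gl(Y)}|\hat F|^2\,d\nu\le\int|\psi_Y\hat F|^2\,d\nu=|W|^2\|S_YF\|^2\le C\,e^{(|Y|+1)^2/2t}\|F\|_t^2.$$
Let $0<s<t$. Multiply by $e^{-|Y|^2/2s}$ and sum over $\cP$. The sum on the right converges, and on the left
$$\sum_{Y\in\cP}e^{-|Y|^2/2s-2\gl(Y)}=e^{2s|\gl|^2}\sum_{Y\in\cP}e^{-|Y+2s\gl|^2/2s}\ge c_s\,e^{2s|\gl|^2}$$
with $c_s>0$. Hence $e^{s|\gl|^2}\hat F\in L^2(\nu)$, which means that $F=H_sf_s$ for some $f_s\in L^2(\fa,\mu)^W$. By Theorem \ref{t-lower} with $J=[t/2,t]$,
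$$|W|^{-2}\int e^{2s(|\gl|^2+|\rho|^2)}|\hat F|^2\,d\nu=\|f_s\|^2\le C\|F\|_s^2\le C'\|F\|_t^2$$
uniformly for $t/2\le s<t$. By monotone convergence the integral is finite for $s=t$. Thus $F=H_tf$ with $f\in L^2(\fa,\mu)^W$.
\end{proof}

\begin{example}\textbf{(Symmetric spaces).}
Let $(\fa,\gD,m)$ belong to a Riemannian symmetric space $G/K$ of noncompact type. Then $L^2(\fa,\mu)^W\simeq L^2(G/K)^K$, and $L(m)$ is the radial part of the Laplace-Beltrami operator. So Theorem \ref{t-main} describes the image of $L^2(G/K)^K$ under the heat operator. If $G$ is split or complex, then $\eta=1$.

For complex $G$ all $k_{\ga,j}$ equal $1$, and type $1$ just means holomorphic. The argument of Lemma \ref{l-ext} shows that $F$ is admissible if and only if $\gd^{1/2}F$ is entire and skew under $W$. Moreover $V=0$ and $a=1$, so that $\|H_tf\|_t=\|f\|$ by (\ref{e-wave}) and (\ref{e-flat}). This is the radial theorem of \cite{HM05}.
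\end{example}

\begin{example}\textbf{(Hyperbolic spaces of odd dimension).}\label{x-hyp}
Let $\fa=\R$, $\gD=\{\pm\ga\}$ with $\ga(x)=x$, and $m_\ga=2k$ for an integer $k\ge2$. This corresponds to the real hyperbolic space of dimension $2k+1$. The admissible functions are the even meromorphic functions on $\C$ with poles in $\Xi=i\pi\Z\setminus\{0\}$ whose principal parts contain only odd powers, of order at most $2k-1$.

Given $n\ge1$, we can choose a polynomial $P_n$ so that
\begin{equation}\label{e-pole}
F_n(z)=e^{-z^2/8t}P_n(z^2)\,(z^2+\pi^2n^2)^{1-2k}
\end{equation}
has the principal part $(z-i\pi n)^{1-2k}$ at $i\pi n$. Now $|\eta|^2|\gd|$ vanishes there to order $4k-2$, and $|e^{-z^2/8t}|^2e^{-y^2/2t}=e^{-|z|^2/4t}$. By Theorem \ref{t-main}, $F_n$ is in the image of $H_t$. Since $|F_n|^2|\gd|$ is not locally integrable, the factor $\eta$ cannot be omitted from (\ref{e-norm}).
\end{example}

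In this example no change of the measure makes the transform isometric.

\begin{theorem}\label{t-no}
In the situation of Example \ref{x-hyp}, let $t>0$. There is no positive Borel measure $\sigma$ on $\C\setminus\Xi$ such that $\|f\|^2=\int|H_tf|^2\,d\sigma$ for all $f\in L^2(\fa,\mu)^W$.
\end{theorem}

\begin{proof}
We first express $\|f\|^2$ by derivatives of $u=\gd^{1/2}H_tf$. Let $\partial=\partial/\partial z$. The classical shift operator
$$D=(\partial+\coth z)(\partial+2\coth z)\cdots(\partial+(k-1)\coth z)$$
satisfies $D(\partial^2-V)=\partial^2D$, since
$$(\partial\mp j\coth z)(\partial\pm j\coth z)=\partial^2-j(j\pm1)\sinh^{-2}z-j^2.$$
Hence $D(e^{i\gl z}a(z,i\gl))=e^{i\gl z}\prod_{j=1}^{k-1}(i\gl+j)$. Put $p(s)=\prod_{j=1}^{k-1}(s+j^2)$. By (\ref{e-wave}), $Du$ is entire and
\begin{equation}\label{e-Du}
\int_\R|Du(x+iy)|^2dx=e^{-2tk^2}\int p(\gl^2)\,e^{-2\gl y-2t\gl^2}|g_f(\gl)|^2\,d\gl.
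\end{equation}

Let $\gamma(y)=(2\pi t)^{-1/2}e^{-y^2/2t}$. The operator
$\phi\mapsto\frac2j\int_0^\infty\sin(2js)\,\phi(\cdot+s)\,ds$
is a right inverse of $j^2+\frac14\partial_y^2$. Applying these operators to $\gamma$ for $j=1,\dots,k-1$, we get a smooth function $\beta$ on $[0,\infty)$ with
$$p(\tfrac14\partial_y^2)\beta=\gamma,\qquad\beta(y)\sim(2t/y)^{2k-2}\gamma(y)\quad(y\to\infty).$$
Extend $\beta$ evenly to $\R$. Then $\gamma-p(\frac14\partial_y^2)\beta$ is an even distribution supported at $0$. Pairing it with $e^{-2\gl y}$ gives
$$e^{2t\gl^2}=p(\gl^2)\int_\R\beta(y)e^{-2\gl y}\,dy+R(\gl^2)$$
for a polynomial $R$ of degree less than $k$. Together with (\ref{e-Du}) and the Plancherel theorem this yields constants $c_1,c_2>0$ with
\begin{equation}\label{e-exact}
\|f\|^2=c_1\int_\C|Du|^2\beta(y)\,dx\,dy+c_2\int_0^\infty\big(R(V-\partial^2)u\big)\,\bar u\,dx.
\end{equation}

Suppose now that $\sigma$ exists. We may assume that it is invariant under $z\mapsto-z$. Put $F_0=e^{-z^2/8t}\sinh^{2k}z$ and $u_0=\gd^{1/2}F_0$. By Theorem \ref{t-main}, $F_0(z)P(z^2)$ is in the image of $H_t$ for every polynomial $P$. Let $\sigma_0$ be the image of the measure $|F_0|^2\sigma$ under $z\mapsto\zeta=z^2$. For a smooth function $\phi$ of $\zeta$ put $\tilde\phi(z)=|u_0(z)|^2\phi(z^2)$ and
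$$\sigma_1(\phi)=c_1\int_\C(D\bar D\tilde\phi)\,\beta(y)\,dx\,dy+c_2\int_0^\infty R(V-\partial^2)\tilde\phi\,dx,$$
where $\bar D$ is the complex conjugate operator. The zeros of $u_0$, of order $3k$, cancel the poles of the coefficients. Thus $\sigma_1$ is a distribution, and for some $c>0$
$$|\sigma_1(\phi)|\le C\max_{j\le2k}\,\sup_\zeta e^{-c|\zeta|}|\nabla^j\phi(\zeta)|.$$

By (\ref{e-exact}) and polarization, $\sigma_0$ and $\sigma_1$ agree on all polynomials in $\zeta$ and $\bar\zeta$. In particular $\int|\zeta|^{2j}d\sigma_0\le C^{j+1}(2j)!$, so $\sigma_0$ has an exponential moment. The Fourier transforms of $\sigma_0$ and $\sigma_1$ are therefore real analytic on $\R^2$, with the same Taylor series at $0$. Hence $\sigma_0=\sigma_1$. On the upper half plane minus $\Xi$ this means that
$$d\sigma=c_1\,|\gd|\,(D^{\mathrm{tr}}\bar D^{\mathrm{tr}}\beta)\,dx\,dy,\qquad D^{\mathrm{tr}}=(-\partial+(k-1)\coth z)\cdots(-\partial+\coth z).$$
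Choose $n\ge1$ so large that $\beta(\pi n)>0$. As $z\to i\pi n$,
$$D^{\mathrm{tr}}\bar D^{\mathrm{tr}}\beta\sim\big((2k-3)!!\big)^2\beta(\pi n)\,|z-i\pi n|^{2-2k}.$$
So the density of $\sigma$ is at least $c\,|z-i\pi n|^2$ near $i\pi n$. The function $F_n$ of (\ref{e-pole}) has a pole of order $2k-1\ge3$ there, and $\int|F_n|^2d\sigma=\infty$. This contradicts the fact that $F_n$ is in the image.
\end{proof}

\begin{remark}
The proof of Theorem \ref{t-no} uses that the image contains many entire functions, and it does not apply when $H_tf$ branches. We do not know whether there is an irreducible root system with positive multiplicities, other than those of complex type, for which some positive measure makes $H_t$ isometric.
\end{remark}

\end{document}
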